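\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\U{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Mazur--Ulam property of convex bodies]{A note on the Mazur--Ulam property of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every surjective isometry between the boundaries of two bounded convex bodies in real Banach spaces is the restriction of an affine isometry between the spaces. No symmetry, smoothness or restriction on the dimension is assumed. The case of unit balls is Tingley's problem, which was solved recently. We attach to each point of the body a defect that vanishes on the boundary, and show that it obeys a maximum principle, for one reason in superreflexive spaces and for another in all other spaces. As an application, we obtain a stability theorem that is uniform in the dimension.
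\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam \cite{MU}, the metric of a real normed space determines its affine structure. Mankiewicz \cite{Ma} found that a small part of the space is already enough. An isometry from a nonempty connected open set onto an open set, or from one closed convex set with nonempty interior onto another, extends to an affine isometry between the spaces. In 1987, Tingley \cite{Ti} asked whether the interior can be discarded altogether when the two convex sets are unit balls. The question makes sense for every \emph{convex body}, that is, every bounded closed convex set with nonempty interior.

\begin{problem}\label{pr:1}
Let $K$ and $L$ be convex bodies in Banach spaces $X$ and $Y$, and let $T:\partial K\to\partial L$ be a surjective isometry for the distances given by the norms. Is $T$ the restriction of an affine isometry from $X$ onto $Y$?
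\end{problem}

\noindent For unit balls the problem was studied for a long time one class of spaces at a time. Cheng and Dong \cite{CD} say that $X$ has the Mazur--Ulam property if the answer is positive for $K=B_X$ and every unit ball $L$. This property was established for finite-dimensional polyhedral spaces by Kadets and Mart\'in \cite{KM}, for almost-CL-spaces admitting a smooth point by Tan and Liu \cite{TL}, for generalized-lush spaces by Tan, Huang and Liu \cite{THL}, for unital $C^*$-algebras by Mori and Ozawa \cite{MO}, and for two-dimensional spaces by Banakh \cite{Ba}. In September 2026 it was proved for all Banach spaces in a preprint of OpenAI \cite{OA}. We extend the terminology as follows.

\begin{definition}
A convex body $K$ in a Banach space has the \emph{Mazur--Ulam property} (\emph{MUP}) if Problem \ref{pr:1} has a positive answer for every $Y$, $L$ and $T$.
\end{definition}

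\noindent Convex boundaries in finite-dimensional spaces are treated by Nakamura and Tanaka \cite{NT}, by means of integrals of Jacobian minors. That method needs a volume. The proof in \cite{OA} works in every dimension, but it rests on the centre of the ball: $T$ is compared with its homogeneous extension, and the final estimates use that all boundary points have norm one. For a general body, no interior point has a known image, so there is no extension to compare with. We know of no published answer to Problem \ref{pr:1} for general convex bodies in infinite dimensions.

In this note we prove that \emph{every convex body in every Banach space has the MUP} (Theorem \ref{th:main}). For $p\in K$, we measure how far $p$ is from having a partner in $L$ at the same distances from the boundary points. This defect vanishes on $\partial K$, and we prove that it cannot have a positive supremum. There are two mechanisms.

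First, the defect is convex up to an error $o(s)$ at scale $s$, uniformly. This comes from applying the Mazur--Ulam theorem to a seminorm that records the corners of the norm in the direction of a chord. It is enough unless $X$ is superreflexive. Second, in a superreflexive space the defect does not decrease along small weakly null perturbations. This comes from sending a weakly convergent sequence back and forth along a chord, alternately in $X$ and in $Y$, so that it slowly shrinks to a point. It is enough unless $X$ is finite-dimensional.

Some ingredients are borrowed. Lemma \ref{le:align} is the chord alignment of \cite[Section 4]{OA}, adapted to convex bodies; no other part of that proof is used. Rescaling along a sequence so that a global rigidity theorem applies is also the device of Wang, Luo and Tang \cite{WLT}, in their work on the strong Mankiewicz property. Proposition \ref{pr:non} follows the known principle that uniformly smooth bump functions exist only on superreflexive spaces (see \cite{FWZ,Pi}). We claim no novelty for the finite-dimensional case. The short proof included for completeness uses the volume method of \cite{BI,NT}.

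All spaces are real and nonzero. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, and $B(p,r)$ for a closed ball. A functional $\psi$ \emph{norms} $y$ if $\|\psi\|=1$ and $\psi(y)=\|y\|$. For a convex body $K$ and $r>0$, let
\[
K_r=\{p\in K: B(p,r)\subset K\}.
\]
This set is closed and convex. If $p$ is an interior point of $K$ and $u\in S_X$, the ray from $p$ in the direction $u$ meets $\partial K$ in exactly one point, which we denote by $e(p,u)$. The same notation is used for $L$.

\section{Main Results}

Fix a surjective isometry $T:\partial K\to\partial L$. Any two points of $K$ lie on a segment with endpoints in $\partial K$, so $\diam K=\diam\partial K=\diam L$. Multiplying both norms by the same constant, we assume that this diameter is $1$. We also fix $r_0>0$ and points $p_0\in K_{r_0}$, $q_0\in L_{r_0}$.

\begin{definition}
The \emph{defect} of $p\in K$ and $q\in Y$ is
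\[
\Delta(p,q)=\sup_{x\in\partial K}\big(\|q-Tx\|-\|p-x\|\big).
\]
We call $T$ \emph{fillable} if $\inf_{q\in L}\Delta(p,q)=0$ for every $p\in K$.
\end{definition}

\begin{remark}\label{re:defect}
Given $p\in K$ and $x\in\partial K$, choose $z\in\partial K$ with $p\in[x,z]$. Then
\[
\|x-p\|+\|p-z\|=\|Tx-Tz\|\le\|Tx-q\|+\|q-Tz\|,
\]
so $\|p-x\|-\|q-Tx\|\le\Delta(p,q)$. Hence
\begin{equation}\label{eq:abs}
\Delta(p,q)=\sup_{x\in\partial K}\big|\,\|q-Tx\|-\|p-x\|\,\big|\ge0 .
\end{equation}
In particular, for $q\in L$ this number is also the defect of $q$ and $p$ with respect to $T^{-1}$. Prolonging a segment to the boundary shows that
\begin{equation}\label{eq:dist}
\|p-p'\|=\sup_{x\in\partial K}\big|\,\|p-x\|-\|p'-x\|\,\big|\qquad(p,p'\in K),
\end{equation}
and likewise in $L$. Therefore, for $p,p'\in K$ and $q,q'\in L$,
\begin{equation}\label{eq:two}
\big|\,\|p-p'\|-\|q-q'\|\,\big|\le\Delta(p,q)+\Delta(p',q').
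\end{equation}
\end{remark}

\begin{remark}\label{re:radial}
Define $R:X\to Y$ by
\[
R\big(p_0+t(x-p_0)\big)=q_0+t(Tx-q_0)\qquad(x\in\partial K,\ t\ge0).
\]
This is a bijection which extends $T$ and maps $K$ onto $L$. Let $a,a'\in X$ have parameters $(t,x)$ and $(t',x')$. The Minkowski functional of $K-p_0$ is $1/r_0$-Lipschitz, so $|t-t'|\le\|a-a'\|/r_0$, and
\[
\|Ra-Ra'\|\le t\|x-x'\|+|t-t'|\le\|a-a'\|+2|t-t'|.
\]
Thus $R$ is Lipschitz, and by symmetry so is $R^{-1}$. Consequently, if one of $X,Y$ is finite-dimensional, they have the same dimension. By Ribe's theorem that uniformly homeomorphic spaces are crudely finitely representable in each other \cite{Ri}, $X$ is superreflexive if and only if $Y$ is.
\end{remark}

Remark \ref{re:defect} reduces the problem to fillability.

\begin{proposition}\label{pr:fill}
If $T$ and $T^{-1}$ are fillable, then $T$ extends to an affine isometry from $X$ onto $Y$.
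\end{proposition}

\begin{proof}
Let $p\in K$. By \eqref{eq:two}, a sequence $q_n\in L$ with $\Delta(p,q_n)\to0$ is Cauchy, and its limit $Fp$ is the only point of $L$ with $\Delta(p,Fp)=0$. Again by \eqref{eq:two}, $F:K\to L$ is an isometry. It extends $T$ because $\Delta(x,Tx)=0$ for $x\in\partial K$, and it is onto because $T^{-1}$ is fillable. Now apply Mankiewicz's theorem.
\end{proof}

We need two lemmas on chords.

\begin{lemma}\label{le:exit}
Let $p\in K_r$, $u,u'\in S_X$ and $0\le\delta<r$. If $\|p'-p\|\le\delta$ and $\|u'-u\|\le\delta$, then $\|e(p',u')-e(p,u)\|\le4\delta/r$. The same holds in $L$.
\end{lemma}

\begin{proof}
Write $e(p,u)=p+\rho u$ and $e(p',u')=p'+\rho'u'$, where $0<\rho,\rho'\le1$. The Minkowski functional $m$ of $K-p$ is $1/r$-Lipschitz, and $m(u)=1/\rho\ge1$. The vector $e(p',u')-p$ has $m=1$ and lies within $2\delta$ of $\rho'u$. Hence $|\rho'-\rho|\le|m(\rho'u)-1|\le2\delta/r$, and the two points differ by at most $2\delta+2\delta/r\le4\delta/r$.
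\end{proof}

For the next lemma, let $\chi(H)$ be the Kuratowski measure of noncompactness of a bounded set $H$: the infimum of those $\delta$ for which $H$ has a finite cover by sets of diameter at most $\delta$. In a Banach space, a decreasing sequence of nonempty closed bounded sets with $\chi\to0$ has nonempty intersection. Darbo's theorem \cite{Da} states that a continuous self-map $g$ of a nonempty closed bounded convex set has a fixed point, provided $\chi(g(H))\le k\chi(H)$ for some $k<1$ and all subsets $H$.

\begin{lemma}\label{le:align}
Let $p\in K_r$, $q\in L_r$ and $M=\Delta(p,q)>0$. Then there are $x,z\in\partial K$ such that
\[
p\in[x,z],\qquad q\in[Tx,Tz],\qquad \|Tz-q\|-\|z-p\|=M.
\]
\end{lemma}

\begin{proof}
For $u\in S_X$ define, in this order, points $z,x\in\partial K$, unit vectors $v,g(u)$ and lengths $b,b',a',a\in[r,1]$ by
\[
z=p+bu,\qquad Tz=q+b'v,\qquad Tx=q-a'v,\qquad x=p-a\,g(u).
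\]
All of them depend continuously on $u$, by Lemma \ref{le:exit}. Put $\Lambda(u)=b'-b$, so that $\sup\Lambda=M$. We have
\begin{equation}\label{eq:al1}
a'+b'=\|z-x\|=\|bu+a\,g(u)\|\le a+b .
\end{equation}
Suppose that $w\in S_X$ and $g(u)$ are normed by a common functional. Then $a(u)+b(w)=\|z(w)-x(u)\|\le a'(u)+b'(w)$, and with \eqref{eq:al1} this gives
\begin{equation}\label{eq:al2}
\Lambda(w)\ge a(u)-a'(u)\ge\Lambda(u).
\end{equation}
In particular $\Lambda(g(u))\ge\Lambda(u)$, so $g$ maps each of the nonempty closed sets $E_k=\{\Lambda\ge M-M/(2k)\}$ into itself.

Let $u_1,u_2\in E_1$, and suppose that each of the four lengths differs by at most $\eta$ at these two points. With the lengths taken at $u_1$,
\begin{align*}
b'\|v_1-v_2\|&\le\|z_1-z_2\|+\eta\le b\|u_1-u_2\|+2\eta,\\
a\|g(u_1)-g(u_2)\|&\le\|x_1-x_2\|+\eta\le a'\|v_1-v_2\|+2\eta .
\end{align*}
Since $a'\le a$ and $b/b'\le1-M/2$, we get
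\[
\|g(u_1)-g(u_2)\|\le(1-M/2)\|u_1-u_2\|+4\eta/r.
\]
Any finite cover can be refined to a finite cover on whose members the four lengths vary by at most $\eta$. Hence $\chi(g(H))\le(1-M/2)\chi(H)$ for all $H\subset E_1$. The closures of the sets $g^k(E_k)$ decrease and have $\chi\to0$. So the closed set $E=\{\Lambda=M\}$ is nonempty.

If $u\in E$, then \eqref{eq:al2} with $w=g(u)$ gives $a-a'=M$. Thus \eqref{eq:al1} is an equality, and $u$ and $g(u)$ are normed by a common functional.

Let $C$ be a maximal convex subset of $E$; it is nonempty and closed. We claim that $g(C)\subset C$. Take $u,w\in C$ and put $u_t=(1-t)u+tw$ for $0<t<1$. A functional that norms $u_t$ and $g(u_t)$ also norms $w$, and hence every point of $[w,g(u_t)]$. By \eqref{eq:al2}, this segment lies in $E$. Letting $t\to0$, we get $[w,g(u)]\subset E$ for every $w\in C$, and so $g(u)\in C$ by maximality.

By Darbo's theorem, $g(u)=u$ for some $u\in C$. The corresponding points $x,z$ are as required.
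\end{proof}

To stay away from $\partial L$, we put, for $0<r\le r_0$,
\[
\beta_r(p)=\inf_{q\in L_r}\Delta(p,q)\quad(p\in K),\qquad \varepsilon_r=r+r/r_0 .
\]
If $p\in K\setminus K_r$, there is $x\in\partial K$ with $\|p-x\|\le r$. The point $q=Tx+(r/r_0)(q_0-Tx)$ belongs to $L_r$, and $\Delta(p,q)\le\|q-Tx\|+\|x-p\|\le\varepsilon_r$. Thus
\begin{equation}\label{eq:edge}
\beta_r\le\varepsilon_r\quad\text{on }K\setminus K_r .
\end{equation}
To show that $T$ is fillable, it suffices to prove for each $r$ that $\beta_r\le\varepsilon_r$ on all of $K$.

We first show that the defect is jointly convex to first order. No assumption on the spaces is needed for this.

\begin{lemma}\label{le:first}
For every $r\in(0,r_0]$ and $\varepsilon>0$ there is $s_0\in(0,r)$ such that
\[
\Delta\Big(p,\frac{q^++q^-}{2}\Big)\le\frac12\Delta(p+\xi,q^+)+\frac12\Delta(p-\xi,q^-)+\varepsilon\|\xi\|
\]
whenever $p\in K_r$, $q^\pm\in L_r$ and $\|\xi\|\le s_0$.
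\end{lemma}

\begin{proof}
For $\xi=0$ this is the convexity of $\Delta(p,\cdot)$. So if the lemma fails, there are $p_n\in K_r$, $q_n^\pm\in L_r$, $\xi_n\in S_X$ and positive $s_n\to0$ such that, with $q_n=(q_n^++q_n^-)/2\in L_r$,
\begin{equation}\label{eq:bad}
\Delta(p_n,q_n)>\tfrac12\Delta(p_n+s_n\xi_n,q_n^+)+\tfrac12\Delta(p_n-s_n\xi_n,q_n^-)+\varepsilon s_n .
\end{equation}
In particular $\Delta(p_n,q_n)>0$. Let $x_n,z_n$ be given by Lemma \ref{le:align}. Write
\[
z_n-x_n=d_nu_n,\qquad Tz_n-Tx_n=d_nv_n,\qquad d_n=\|z_n-x_n\|\ge2r,
\]
and let $\psi_n$ norm $v_n$. Then
\begin{equation}\label{eq:value}
\Delta(p_n,q_n)=\psi_n(Tz_n-q_n)-\|z_n-p_n\|.
\end{equation}

\emph{Step 1.} Let $\mathcal X$ be the vector space of bounded sequences in $X$, two sequences being identified if they agree for all large $n$. Define $\mathcal Y$ in the same way. Let $a\in\mathcal X$. By Lemma \ref{le:exit} there are bounded real sequences $(\sigma_n)$, $(\tau_n)$ such that, for large $n$,
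\begin{align*}
e(p_n+s_na_n,-u_n)&=x_n+s_n(a_n+\sigma_nu_n),\\
e(p_n+s_na_n,u_n)&=z_n+s_n(a_n+\tau_nu_n).
\end{align*}
Define $Pa$ and $Qa$ by
\begin{align*}
T\big(x_n+s_n(a_n+\sigma_nu_n)\big)&=Tx_n+s_n\big((Pa)_n+\sigma_nv_n\big),\\
T\big(z_n+s_n(a_n+\tau_nu_n)\big)&=Tz_n+s_n\big((Qa)_n+\tau_nv_n\big).
\end{align*}
These sequences are bounded because $T$ is an isometry, and $Q0=0$.

Both maps $P,Q:\mathcal X\to\mathcal Y$ are onto. Indeed, let $a'\in\mathcal Y$. Write
\[
e(q_n+s_na'_n,-v_n)=Tx_n+s_n(a'_n+\sigma_nv_n)=Ty_n
\]
with $(\sigma_n)$ bounded, and define $a\in\mathcal X$ by $y_n=x_n+s_n(a_n+\sigma_nu_n)$. Since $\|p_n-x_n\|\ge r$, for large $n$ the boundary point $y_n$ lies on the ray from $p_n+s_na_n$ in the direction $-u_n$. Hence $Pa=a'$. The argument for $Q$ is the same.

\emph{Step 2.} Fix a free ultrafilter $\U$ on $\mathbb N$ and put
\[
\gamma(a)=\lim_\U\frac{\|d_nu_n+s_na_n\|-d_n}{s_n},\qquad
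\gamma'(a')=\lim_\U\frac{\|d_nv_n+s_na'_n\|-d_n}{s_n}.
\]
These functions are convex, vanish at $0$, and are $1$-Lipschitz for the seminorm $\limsup_n\|\cdot\|$. If $(t_n)$ is bounded, then by homogeneity of the norm
\[
\|(d_n+s_nt_n)u_n+s_na_n\|=\|d_nu_n+s_na_n\|+s_nt_n+O(s_n^2).
\]
So adding $(t_nu_n)$ to $a$ adds $\lim_\U t_n$ to $\gamma(a)$, and similarly for $\gamma'$ and $(t_nv_n)$. Now $T$ preserves the distance between $e(p_n+s_na_n,-u_n)$ and $e(p_n+s_nb_n,u_n)$. Expressing this by $\gamma$ and $\gamma'$, the terms containing $\sigma_n$ and $\tau_n$ cancel, and we obtain
\begin{equation}\label{eq:pex}
\gamma(b-a)=\gamma'(Qb-Pa)\qquad(a,b\in\mathcal X).
\end{equation}

Define
\[
N(b)=\sup_{c\in\mathcal X}|\gamma(c+b)-\gamma(c)|,
\]
and define $N'$ from $\gamma'$ in the same way. By convexity, $\sup_c(\gamma(c+b)-\gamma(c))$ equals $\lim_{t\to\infty}\gamma(tb)/t$, which is sublinear in $b$. So $N$ and $N'$ are seminorms. By \eqref{eq:pex} and the surjectivity of $P$, for $b,c\in\mathcal X$ we have
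\begin{align*}
N(b-c)&=\sup_a|\gamma(b-a)-\gamma(c-a)|\\
&=\sup_a|\gamma'(Qb-Pa)-\gamma'(Qc-Pa)|=N'(Qb-Qc).
\end{align*}
Thus $Q$ induces a surjective isometry from the normed space $\mathcal X/\ker N$ onto $\mathcal Y/\ker N'$ which fixes $0$. By the Mazur--Ulam theorem it is linear. For $\xi=(\xi_n)$ we conclude that $N'(Q\xi+Q(-\xi))=0$.

The linear functional $\psi(a')=\lim_\U\psi_n(a'_n)$ satisfies $\psi\le\gamma'\le N'$. Hence
\begin{equation}\label{eq:odd}
\psi(Q\xi)+\psi(Q(-\xi))=0.
\end{equation}

\emph{Step 3.} Let $y_n=e(p_n+s_n\xi_n,u_n)=z_n+s_n(\xi_n+\tau_nu_n)$. Its distance from $p_n+s_n\xi_n$ is $\|z_n-p_n\|+s_n\tau_n$. Therefore
\begin{align*}
\Delta(p_n+s_n\xi_n,q_n^+)&\ge\psi_n(Ty_n-q_n^+)-\|z_n-p_n\|-s_n\tau_n\\
&=\psi_n(Tz_n-q_n^+)-\|z_n-p_n\|+s_n\psi_n\big((Q\xi)_n\big).
\end{align*}
The same holds for $-\xi$ and $q_n^-$. Averaging the two inequalities and using \eqref{eq:bad} and \eqref{eq:value}, we get $\psi(Q\xi)+\psi(Q(-\xi))\le-2\varepsilon$. This contradicts \eqref{eq:odd}.
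\end{proof}

We now use a theorem of James \cite{Ja}. If $X$ is not superreflexive, then neither is $X^*$, and there is $\delta>0$ with the following property. For every $n$ there are functionals $g_\omega\in B_{X^*}$, indexed by the sequences $\omega$ of at most $n$ signs, such that whenever $\omega$ has length less than $n$,
\[
g_\omega=\tfrac12(g_{\omega+}+g_{\omega-}),\qquad \|g_{\omega+}-g_{\omega-}\|>\delta .
\]

\begin{proposition}\label{pr:non}
If $X$ is not superreflexive, then $T$ is fillable.
\end{proposition}

\begin{proof}
Fix $r\in(0,r_0]$. Let $h=\max(\beta_r-\varepsilon_r,0)$ on $K$ and $h=0$ outside $K$. We must show that $h=0$. Given $\varepsilon>0$, take $s_0$ from Lemma \ref{le:first}. Then
\begin{equation}\label{eq:sub}
h(p)\le\tfrac12h(p+\xi)+\tfrac12h(p-\xi)+\varepsilon\|\xi\|\qquad(p\in X,\ \|\xi\|\le s_0).
\end{equation}
Indeed, this is trivial if $h(p)=0$. Otherwise $p\in K_r$ by \eqref{eq:edge}, and the lemma applies because $L_r$ is convex.

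Take $\delta$ as above, and take $n$ so large that $s=4/(n\delta)\le s_0$. Choose unit vectors $\xi_\omega$ with $(g_{\omega+}-g_{\omega-})(\xi_\omega)>\delta$. For independent symmetric signs $\omega_1,\dots,\omega_n$, put
\[
Z=\sum_{j=1}^n\omega_j\,\xi_{\omega_1\dots\omega_{j-1}} .
\]
Conditioning on the first $j$ signs in the $j$th term gives
\[
\E\|Z\|\ge\E\,g_{\omega_1\dots\omega_n}(Z)
=\sum_{j=1}^n\E\,\omega_j\,g_{\omega_1\dots\omega_j}(\xi_{\omega_1\dots\omega_{j-1}})\ge\frac{n\delta}2 .
\]
Since $\|Z\|\le n$, we have $\|Z\|>n\delta/4$ with probability at least $\delta/4$. On this event $\|sZ\|>1$, so $p+sZ\notin K$ for every $p\in K$. Applying \eqref{eq:sub} $n$ times, we obtain for $p\in K$
\[
h(p)\le\E\,h(p+sZ)+ns\varepsilon\le(1-\delta/4)\sup h+4\varepsilon/\delta .
\]
Thus $\sup h\le16\varepsilon/\delta^2$. As $\varepsilon$ was arbitrary, $h=0$.
\end{proof}

In a superreflexive space, a martingale with steps of size $s$ needs many more than $1/s$ steps to leave $K$, so an error $o(s)$ per step is too large. The next lemma gives an inequality with no error.

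\begin{lemma}\label{le:weak}
Let $X$ be reflexive. Let $x,z\in\partial K$ be such that $[x,z]$ meets $K_r$ and $[Tx,Tz]$ meets $L_r$. Suppose that the norm of $Y$ is Fr\'echet differentiable at $v=(Tz-Tx)/\|z-x\|$, with derivative $\psi$. If $(y_n)\subset\partial K$ converges weakly to $\bar y$ and $\|y_n-z\|\le r^3/320$ for all $n$, then
\[
\psi(Tz)\le\liminf_n\psi(Ty_n)+\|z-\bar y\|.
\]
\end{lemma}

\begin{proof}
Choose $p\in[x,z]\cap K_r$ and $q\in[Tx,Tz]\cap L_r$. Fix $D\ge2$ and put $W=Tz-Dv$, a point outside $L$. For a sequence $\mathbf y=(y_n)$ in $\partial K$ with weak limit $\bar y$, define
\[
w(\mathbf y)=\lim_{m}\diam\{y_n:n\ge m\},\qquad
\Phi(\mathbf y)=\limsup_n\|W-Ty_n\|+\|z-\bar y\|.
\]
Neither quantity increases when we pass to a subsequence. Also $\limsup_n\|y_n-\bar y\|\le w(\mathbf y)$, since $\bar y$ lies in the closed convex hull of every tail. Call $\mathbf y$ \emph{admissible} if
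\[
\limsup_n\|y_n-z\|\le r^2/20\qquad\text{and}\qquad w(\mathbf y)\le r^3/160 .
\]
From an admissible $\mathbf y$ we construct, in two moves, an admissible $\mathbf y'$ with
\begin{equation}\label{eq:cycle}
\Phi(\mathbf y')\le\Phi(\mathbf y),\qquad
w(\mathbf y')\le\Big(1-\frac rD\Big)w(\mathbf y),\qquad
\limsup_n\|y'_n-z\|\le\frac8r\,w(\mathbf y).
\end{equation}
We discard finitely many terms whenever necessary.

\emph{The move in $Y$.} Write $q=Tz+\tau(W-Tz)$, where $\tau\ge r/D$. The point $Ty_n+\tau(W-Ty_n)$ is within $\|y_n-z\|$ of $q$. The unit vector in the direction of $W-Ty_n$ is within $2\|y_n-z\|/D\le\|y_n-z\|$ of $-v$. Since $e(q,-v)=Tx$, Lemma \ref{le:exit} shows that the segment $[Ty_n,W]$ leaves $L$ at a point
\[
Tx_n=Ty_n+\lambda_n(W-Ty_n),\qquad \tau\le\lambda_n<1,
\]
and that $\limsup_n\|x_n-x\|\le r/5$.

Pass to a subsequence along which $\lambda_n\to\lambda$, $\|x_n-y_n\|\to\ell$ and $x_n\to\bar x$ weakly. Then $\bar x\in K$ and $\|\bar x-x\|\le r/5$. As $n,m\to\infty$ we have $Tx_n-Tx_m=(1-\lambda)(Ty_n-Ty_m)+o(1)$. So $\mathbf x=(x_n)$ satisfies $w(\mathbf x)\le(1-r/D)w(\mathbf y)$. Moreover
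\[
\|W-Tx_n\|=\|W-Ty_n\|-\|x_n-y_n\|,
\]
while $\|\bar x-\bar y\|\le\ell$ by weak lower semicontinuity of the norm. Hence $\Phi(\mathbf x)\le\Phi(\mathbf y)$.

\emph{The move in $X$.} The segment $[\bar x,z]$ contains a point $p'$ within $r/5$ of $p$, so $p'\in K_{r/2}$. Let $u=(z-\bar x)/\|z-\bar x\|$; then $z=e(p',u)$. Put
\[
y'_n=e(p'+x_n-\bar x,u)=x_n+t_nu,\qquad t_n>0 .
\]
By Lemma \ref{le:exit}, $\|y'_n-z\|\le8\|x_n-\bar x\|/r$. This gives the last inequality in \eqref{eq:cycle}.

Pass to a subsequence along which $t_n\to t$. Then $w(\mathbf y')\le w(\mathbf x)$, and $y'_n$ converges weakly to $\bar y'=\bar x+tu$. Since $\bar y'\in K$, we have $t\le\|z-\bar x\|$. Thus
\[
\|z-\bar y'\|=\|z-\bar x\|-t,\qquad \|W-Ty'_n\|\le\|W-Tx_n\|+t_n,
\]
and so $\Phi(\mathbf y')\le\Phi(\mathbf x)$. This proves \eqref{eq:cycle}, which also shows that $\mathbf y'$ is admissible.

Now iterate the construction. By \eqref{eq:cycle}, both $w$ and $\limsup_n\|y_n-z\|$ tend to zero along the iterates. Hence $\Phi$ tends to $\|W-Tz\|=D$. Since $\Phi$ never increases, $\Phi(\mathbf y)\ge D$ for every admissible $\mathbf y$.

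The sequence in the statement is admissible. We may assume that $\psi(Ty_n)$ converges to its lower limit. We have shown that, for every $D\ge2$,
\[
\limsup_n\big(\|Dv+Ty_n-Tz\|-D\big)+\|z-\bar y\|\ge0 .
\]
By Fr\'echet differentiability, the expression in parentheses tends to $\psi(Ty_n-Tz)$ as $D\to\infty$, uniformly in $n$. The lemma follows.
\end{proof}

Recall that a superreflexive space has an equivalent uniformly convex norm \cite{En}. Recall also that the norm of a reflexive space is Fr\'echet differentiable at a dense set of points of the unit sphere (see \cite{Ph}).

\begin{proposition}\label{pr:super}
If $X$ is superreflexive and infinite-dimensional, then $T$ is fillable.
\end{proposition}

\begin{proof}
By Remark \ref{re:radial}, $Y$ is reflexive. Fix $r\in(0,r_0]$ and a weakly null sequence $(\xi_n)$ in $X$ with $\|\xi_n\|=s:=10^{-5}r^4$. We first show that
\begin{equation}\label{eq:lsc}
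\beta_r(p)\le\liminf_n\beta_r(p+\xi_n)\qquad(p\in K_r).
\end{equation}
Passing to a subsequence, choose $q_n\in L_r$ such that $\Delta(p+\xi_n,q_n)$ converges to the right-hand side, which we call $m$, and $q_n\to q\in L_r$ weakly. It suffices to prove that $\Delta(p,q)\le m$. We may assume that $\Delta(p,q)>0$.

Let $x_0,z_0$ be given by Lemma \ref{le:align}, and let $\varepsilon>0$. Choose $v\in S_Y$, close to the direction of $Tz_0-Tx_0$, at which the norm has a Fr\'echet derivative $\psi$. Define $x,z$ by $Tx=e(q,-v)$ and $Tz=e(q,v)$. If $v$ is close enough, then by Lemma \ref{le:exit} the segment $[x,z]$ meets $K_{r/2}$, and
\[
\psi(Tz-q)-\|z-p\|=\|Tz-q\|-\|z-p\|\ge\Delta(p,q)-\varepsilon .
\]
Let $u=(z-p)/\|z-p\|$ and $y_n=e(p+\xi_n,u)=p+\xi_n+t_nu$. Then $\|y_n-z\|\le4s/r\le(r/2)^3/320$. We may assume that $t_n\to t$. Then $y_n$ converges weakly to $\bar y=p+tu\in K$, and $\|z-\bar y\|=\|z-p\|-t$. Since
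\[
\Delta(p+\xi_n,q_n)\ge\psi(Ty_n-q_n)-t_n,
\]
Lemma \ref{le:weak}, with $r/2$ in place of $r$, gives
\[
m\ge\psi(Tz)-\|z-\bar y\|-\psi(q)-t=\psi(Tz-q)-\|z-p\|\ge\Delta(p,q)-\varepsilon .
\]
This proves \eqref{eq:lsc}.

Let $|\cdot|$ be an equivalent uniformly convex norm on $X$. Its square is uniformly convex on bounded sets. So there is $c>0$ such that $|p+\xi_n|^2+|p|^2\ge2|p+\xi_n/2|^2+c$ for all $p\in K$ and all $n$. By weak lower semicontinuity,
\begin{equation}\label{eq:grow}
\liminf_n|p+\xi_n|^2\ge|p|^2+c\qquad(p\in K).
\end{equation}

Suppose that $\theta=\sup_K\beta_r-\varepsilon_r>0$. Choose $\eta>0$ with $\eta|p|^2\le\theta/2$ on $K$, and put $\varphi=\beta_r+\eta|\cdot|^2$. Take $p\in K$ with
\[
\varphi(p)>\sup_K\varphi-\min(\eta c,\theta/2).
\]
Then $\beta_r(p)>\varepsilon_r$, so $p\in K_r$ by \eqref{eq:edge}, and $p+\xi_n\in K$. By \eqref{eq:lsc} and \eqref{eq:grow},
\[
\liminf_n\varphi(p+\xi_n)\ge\varphi(p)+\eta c>\sup_K\varphi,
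\]
which is impossible. Hence $\beta_r\le\varepsilon_r$ on $K$.
\end{proof}

It remains to treat finite dimensions. We use two standard facts from degree theory (see \cite{FG}). For a Lipschitz map $G:K\to\R^n$ on a convex body $K\subset\R^n$, the integral $\int_K\det DG$ depends only on $G|_{\partial K}$. If $G$ is bi-Lipschitz, this integral is plus or minus the volume $|G(K)|$.

\begin{proposition}\label{pr:fin}
If $X$ is finite-dimensional, then $T$ extends to an affine isometry from $X$ onto $Y$.
\end{proposition}

\begin{proof}
By Remark \ref{re:radial}, we may identify both $X$ and $Y$ with $\R^n$ as vector spaces. For $\psi\in Y^*$, let $\tilde\psi$ be a $\|\psi\|$-Lipschitz extension of $\psi\circ T$ to $K$. It agrees with $\psi\circ R$ on $\partial K$. So there is a fixed sign $\kappa$ such that
\begin{equation}\label{eq:null}
\int_K\det(D\tilde\psi_1,\dots,D\tilde\psi_n)=\kappa\,|L|\det(\psi_1,\dots,\psi_n)\qquad(\psi_i\in Y^*).
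\end{equation}

Let $d_X>0$ be the maximum of $|\det A|$ over the linear contractions $A:X\to\ell_\infty^n$, and let $\mathcal A_X$ be the compact set of maximizers. Define $d_Y$ and $\mathcal A_Y$ in the same way. For $A$ in either set, put
\[
I(A)=\int_{[-1,1]^n}\|A^{-1}t\|^2\,dt .
\]
Replacing $T$ by $T^{-1}$ if necessary, we may assume that the maximum of $I$ over both sets is attained at some $A=(\psi_1,\dots,\psi_n)\in\mathcal A_Y$. Let $G=(\tilde\psi_1,\dots,\tilde\psi_n)$.

Almost everywhere, $DG$ is a contraction from $X$ to $\ell_\infty^n$. So \eqref{eq:null} gives $|L|d_Y\le|K|d_X$. The same argument for $T^{-1}$ gives the reverse inequality. Hence, almost everywhere,
\[
DG\in\mathcal A_X\qquad\text{and}\qquad\det DG=\kappa|L|\det A/|K| .
\]
Now replace one $\psi_i$ in \eqref{eq:null} by an arbitrary $\psi\in Y^*$. By Cramer's rule,
\[
\psi(A^{-1}t)=\frac1{|K|}\int_KD\tilde\psi\big((DG)^{-1}t\big)
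\]
when $t$ is the $i$th unit vector, and hence for all $t\in\R^n$. Choosing $\psi$ to norm $A^{-1}t$, we obtain
\[
\|A^{-1}t\|^2\le\Big(\frac1{|K|}\int_K\|(DG)^{-1}t\|\Big)^2\le\frac1{|K|}\int_K\|(DG)^{-1}t\|^2 .
\]
Integrate over $t\in[-1,1]^n$. By the choice of $A$, both inequalities must be equalities for almost every $t$. By Fubini's theorem and continuity in $t$, for almost every $p\in K$ we have $\|DG(p)^{-1}t\|=\|A^{-1}t\|$ for all $t$.

Thus the derivative of $F=A^{-1}G:K\to Y$ is an isometry almost everywhere, and $F$ is $1$-Lipschitz. Since $F$ extends $T$, it follows that $\Delta(p,Fp)=0$ for all $p\in K$. By \eqref{eq:abs} and \eqref{eq:dist}, $\|p-p'\|\le\|Fp-Fp'\|$, so $F$ is an isometry. By invariance of domain, it maps the interior of $K$ onto an open set. Mankiewicz's theorem completes the proof.
\end{proof}

We can now answer Problem \ref{pr:1}.

\begin{theorem}\label{th:main}
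Let $K$ and $L$ be convex bodies in real Banach spaces $X$ and $Y$. Every surjective isometry $T:\partial K\to\partial L$ extends uniquely to an affine isometry from $X$ onto $Y$, and this extension maps $K$ onto $L$. In other words, every convex body has the MUP.
\end{theorem}

\begin{proof}
If $X$ is finite-dimensional, use Proposition \ref{pr:fin}. Otherwise, by Remark \ref{re:radial}, both spaces are infinite-dimensional, and either both are superreflexive or neither is. By Proposition \ref{pr:super} or Proposition \ref{pr:non}, both $T$ and $T^{-1}$ are fillable. So Proposition \ref{pr:fill} gives the extension. Since $K$ and $L$ are the convex hulls of their boundaries, the extension is unique and maps $K$ onto $L$.
\end{proof}

An affine isometry that maps one unit ball onto another preserves the centre of symmetry, and so it is linear. We therefore recover the theorem of \cite{OA}, and with it the extension theorems of \cite{Ba,KM,MO,THL,TL}.

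\begin{corollary}
Every surjective isometry between the unit spheres of two Banach spaces extends to a linear isometry between the spaces.
\end{corollary}

The following examples show that neither boundedness nor surjectivity can be dropped from Theorem \ref{th:main}.

\begin{example}
In $\ell_\infty^2$, the map $(s,0)\mapsto(s,|s|/2)$ is an isometry from the boundary of the half-plane $\{(s,t):t\ge0\}$ onto the boundary of the cone $\{(s,t):t\ge|s|/2\}$. It is not affine.
\end{example}

\begin{example}
Let $\dim X\ge2$ and $\phi\in S_{X^*}$. The map $x\mapsto(x,|\phi(x)|)$ embeds $S_X$ isometrically into the unit sphere of $X\oplus_\infty\R$. It has no affine extension, because $|\phi|$ is even and not constant on $S_X$.
\end{example}

Finally, since Theorem \ref{th:main} holds in all Banach spaces, it is stable with bounds that do not depend on the spaces. Even for finite-dimensional bodies, the proof below uses the infinite-dimensional case of the theorem.

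\begin{corollary}
For all $\varepsilon,r>0$ and $m\in\mathbb N$ there is $\delta>0$ with the following property. Let $K$ and $L$ be convex bodies of diameter at most $1$ in arbitrary Banach spaces, each containing a ball of radius $r$. Let $T:\partial K\to\partial L$ be a surjective map such that
\[
\big|\,\|Tx-Ty\|-\|x-y\|\,\big|\le\delta\qquad(x,y\in\partial K).
\]
Then, for all $x_1,\dots,x_m\in\partial K$ and all $\lambda_1,\dots,\lambda_m\in[-1,1]$ with sum zero,
\[
\Big|\,\Big\|\sum_{i=1}^m\lambda_iTx_i\Big\|-\Big\|\sum_{i=1}^m\lambda_ix_i\Big\|\,\Big|\le\varepsilon .
\]
\end{corollary}

\begin{proof}
Suppose that $T_n:\partial K^{(n)}\to\partial L^{(n)}$ is a counterexample for $\delta=1/n$. After translations, all the bodies contain $B(0,r)$ and lie in $B(0,1)$. Take ultraproducts of the spaces along a free ultrafilter. The classes of sequences from $K^{(n)}$ and from $L^{(n)}$ form two convex bodies, whose Minkowski functionals are the ultralimits of those of $K^{(n)}$ and $L^{(n)}$. So their boundaries consist exactly of the classes of sequences of boundary points.

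The maps $T_n$ induce a surjective isometry between these boundaries. By Theorem \ref{th:main} it extends to an affine isometry, and hence it preserves the norm of every linear combination whose coefficients have sum zero. This contradicts the choice of the $T_n$.
\end{proof}

\end{document}
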